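\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\grad}{\overline{\nabla}}
\newcommand{\lap}{\overline{\Delta}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dive}{div}

\title[Weak Solutions to 3D QG on Bounded Domains]{A Short Existence Proof for the Inviscid 3D Quasi-Geostrophic System on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novack and Vasseur proved that the inviscid 3D quasi-geostrophic system on a bounded cylinder with impermeable sides has global weak solutions for square integrable data. We give a short, self-contained proof. The elliptic problem is solved by separation of variables, and the evolution by a Galerkin scheme with polynomials. A single Rellich identity gives both the $L^2$ bounds on the boundary and the weak continuity of the nonlinear term. The circulation condition is obtained with no extra regularity of its datum. We also show that the bound in the theorem needs a correction when the $\beta$-plane parameter is nonzero, and we supply it.
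\end{abstract}

\maketitle

\section{Introduction}

This note concerns weak solutions of the inviscid three-dimensional quasi-geostrophic system, a model for slow motions of a rotating, stratified fluid. Let $\Omega\subset\R^2$ be a bounded open set with smooth boundary, let $0<h<\infty$, and denote the cylinder, its two lids, and its side by
$$ D=\Omega\times(0,h),\qquad \Gamma=\Omega\times\{0,h\},\qquad \Sigma=\partial\Omega\times(0,h). $$
The equations for the stream function $\Psi$ are
\[
\begin{dcases}
\left(\partial_t+\grad^\perp\Psi\cdot\grad\right)\left(\LL\Psi+\beta_0y\right)=a_L & \text{in } D,\\
\left(\partial_t+\grad^\perp\Psi\cdot\grad\right)\partial_\nu\Psi=a_\nu & \text{on } \Gamma.
\end{dcases}\qquad (QG)
\]
Here $\beta_0$ is a real constant, $a_L$ and $a_\nu$ are given forces, $\partial_\nu$ is the outward normal derivative on $\Gamma$, and
\begin{gather*}
\grad=(\partial_x,\partial_y,0),\qquad \grad^\perp=(-\partial_y,\partial_x,0),\qquad \tilde\nabla=(\partial_x,\partial_y,\lambda\partial_z),\\
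\LL=\dive\tilde\nabla=\lap+\partial_z(\lambda\partial_z).
\end{gather*}
The stratification $\lambda=\lambda(z)$ is smooth and positive on $[0,h]$. We abbreviate
$$ J(u,\phi)=\grad^\perp u\cdot\grad\phi . $$
The letter $C$ stands for constants which depend only on $\Omega$, $h$, and $\lambda$.

\subsection{Boundary Conditions}

For an impermeable side with outward normal $\nu_s$, Novack and Vasseur \cite{nv} derived the conditions
\begin{equation}\label{lateral}
\Psi|_\Sigma=c(t,z),\qquad \int_{\partial\Omega\times\{z\}}\grad\Psi\cdot\nu_s\,d\omega=j_0(z),
\end{equation}
where $d\omega$ is arc length. The function $c$ is unknown, and the circulation $j_0$ is prescribed.

Normal derivatives have their usual meaning through Green's formula. For $u\in H^1(D)$ and square integrable $f,g,\sigma$, the statements $\LL u=f$ in $D$, $\partial_\nu u=g$ on $\Gamma$, and $\grad u\cdot\nu_s=\sigma$ on $\Sigma$ together mean that
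\begin{equation}\label{green}
\int_D\left(\tilde\nabla u\cdot\nabla v+fv\right)=\int_\Gamma\lambda gv+\int_\Sigma\sigma v\qquad\forall v\in H^1(D).
\end{equation}

\subsection{Main Result}

We need two definitions, both taken from \cite{nv}.

\begin{definition}\label{compatibility}
A triple $(f,g,j)\in L^2(D)\times L^2(\Gamma)\times L^2(0,h)$ is compatible if
$$ \int_Df=\int_\Gamma\lambda g+\int_0^hj. $$
Forces $a_L\in L^1_{\rm loc}([0,\infty);L^2(D))$ and $a_\nu\in L^1_{\rm loc}([0,\infty);L^2(\Gamma))$ are compatible if $(a_L(t),a_\nu(t),0)$ is compatible for almost every $t$.
\end{definition}

\begin{definition}\label{weak}
Suppose that $\nabla\Psi,\LL\Psi\in L^\infty(0,T;L^2(D))$ and $\grad\Psi,\partial_\nu\Psi\in L^\infty(0,T;L^2(\Gamma))$. We call $\Psi$ a weak solution of (QG) on $[0,T]$ if
\begin{align*}
\left[\int_D\phi\,(\LL\Psi+\beta_0y)\right]_{t=0}^{t=T}&=\int_0^T\!\!\int_D\Big(\big(\partial_t\phi+J(\Psi,\phi)\big)(\LL\Psi+\beta_0y)+\phi\, a_L\Big),\\
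\left[\int_\Gamma\phi\,\partial_\nu\Psi\right]_{t=0}^{t=T}&=\int_0^T\!\!\int_\Gamma\Big(\big(\partial_t\phi+J(\Psi,\phi)\big)\partial_\nu\Psi+\phi\, a_\nu\Big)
\end{align*}
for every $\phi(t,x,y,z)\in C_c^\infty(\R\times\Omega\times\R)$.
\end{definition}

We have written the terms at $t=0$ and $t=T$ in full, so that $\phi$ need not vanish at either time. Our solution is defined at every time.

\begin{theorem}\label{main}
Let $(f_0,g_0,j_0)$ and $(a_L,a_\nu)$ be compatible, and put
$$ M(T)=\|f_0\|_{L^2}+\|g_0\|_{L^2}+\|j_0\|_{L^2}+\|a_L\|_{L^1(0,T;L^2)}+\|a_\nu\|_{L^1(0,T;L^2)}. $$
There is a function $\Psi\in C([0,\infty);H^1(D))$, with $\LL\Psi$ and $\partial_\nu\Psi$ weakly continuous in time with values in $L^2$, which has the following properties.
\begin{enumerate}
\item $\LL\Psi(0)=f_0$, $\partial_\nu\Psi(0)=g_0$, and $\Psi$ is a weak solution of (QG) on $[0,T]$ for every $T>0$.
\item For every $t\ge0$, the trace of $\Psi(t)$ on $\Sigma$ is a function $c(t,z)$.
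\item For every $t\ge0$, $\grad\Psi(t)\cdot\nu_s\in L^2(\Sigma)$, and
$$ \int_{\partial\Omega\times\{z\}}\grad\Psi(t)\cdot\nu_s\,d\omega=j_0(z)\qquad\text{for almost every } z\in(0,h). $$
\item For every $t\geq0$, the triple $\left(\LL\Psi(t),\partial_\nu\Psi(t),\int_{\partial\Omega}\grad\Psi(t)\cdot\nu_s\,d\omega\right)$ is compatible.
\item For $0\le t\le T$,
\begin{multline*}
\|\LL\Psi(t)\|_{L^2(D)}+\|\partial_\nu\Psi(t)\|_{L^2(\Gamma)}+\|\nabla\Psi(t)\|_{H^{1/2}(D)}\\
\le C\min\left\{M(T)+|\beta_0|,\ e^{C|\beta_0|T}M(T)\right\}.
\end{multline*}
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{nv}, whose arXiv version we refer to throughout. The statements differ in two places. In \cite{nv}, the pointwise identity in (3) assumes $j_0\in H^{1/2}(0,h)$, and we do not need this assumption. (Such a $j_0$ is still only defined almost everywhere, so the conclusions are the same.) Also, the right side of (5) appears there as $CM(T)$. This is exactly our bound when $\beta_0=0$. When $\beta_0\ne0$, we obtain it with a constant depending also on $|\beta_0|T$, and Proposition~\ref{sharp} shows that it is false with any constant independent of $T$.

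\subsection{Earlier Work and the Method of Proof}

Rigorous derivations of quasi-geostrophic dynamics are due to Bourgeois and Beale \cite{bb} and Desjardins and Grenier \cite{dg}. For the surface quasi-geostrophic equation, Resnick \cite{resnick} obtained global weak solutions from a Galerkin scheme and the weak continuity of the nonlinearity. Constantin and Nguyen \cite{cn} carried this out on bounded domains with the spectral Dirichlet Laplacian. Puel and Vasseur \cite{pv} treated the 3D system in a half space by rewriting it as an equation for $\nabla\Psi$, and Novack \cite{novack} extended their result and compared the weak formulations. Galerkin truncations of (QG) have also been studied for numerical purposes, for instance by Rocha, Young, and Grooms \cite{ryg}. Circulation conditions related to \eqref{lateral} appear in the oceanographic work of McWilliams \cite{mcw}.

As far as we know, the only earlier proof of the existence theorem is the one in \cite{nv}; the sequel \cite{nv2} concerns local classical solutions. The elliptic estimate in \cite{nv} rests on four lemmas for $\lambda\equiv1$, which use explicit series, reflections, and difference quotients, followed by a localization and a change of variables for general $\lambda$. Approximate solutions are produced by extending and mollifying the velocity and applying the Leray--Schauder theorem and the Aubin--Lions lemma. They violate the compatibility condition, which has to be recovered in the limit.

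Here the elliptic estimate comes from one lemma on eigenfunction series, valid for every $\lambda$, which is applied once horizontally and once vertically. The approximate solutions solve ordinary differential equations and satisfy \eqref{lateral} and the compatibility condition exactly. The remaining ingredient is Rellich's identity \cite{rellich}. With one vector field it gives the weak continuity of the nonlinear term. With another it bounds $\nabla\Psi$ in $L^2(\partial D)$. In \cite{nv} this bound is inferred from $\nabla\Psi\in H^{1/2}(D)$, but the trace theorem fails at that exponent, so a separate argument is needed.

Several of these ideas are borrowed. Solving first with zero lateral values and then correcting the circulation is the strategy of \cite{nv,nv2}, where Dirichlet eigenfunctions and interpolation are also used. Vertical modes are classical in geophysics \cite{pedlosky}. The use of a Rellich vector field whose normal component changes sign is Brown's method for mixed problems \cite{brown}. Formula \eqref{lidterm} below is a version of the reformulation of \cite{pv}, and the Galerkin argument follows the pattern of \cite{resnick,cn}. We use no theorem from these works.

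Section~\ref{ellipticsection} treats the elliptic problem, and Section~\ref{mainsection} proves Theorem~\ref{main}. Section~\ref{betasection}, which is not part of the proof, explains the presence of $\beta_0$ in (5).

\section{The Elliptic Problem}\label{ellipticsection}

\subsection{A Space of Stream Functions}

Let $V=H_0^1(\Omega)\oplus\R$ be the space of $H^1(\Omega)$ functions with constant trace. Let $\X_0$ consist of those $u\in H^2(D)\subset C([0,h];H^1(\Omega))$ for which $u(\cdot,z)\in V$ for all $z$. Define $\X$ as the completion of $\X_0$ in the norm
$$ \|u\|_\X=\|u\|_{L^2(D)}+\|\nabla u\|_{H^{1/2}(D)}+\|\nabla u\|_{L^2(\partial D)}+\|\LL u\|_{L^2(D)}. $$
A Cauchy sequence $u_k$ in $\X_0$ has a limit $u$ in $H^1(D)$, and \eqref{green} passes to the limit. Hence $u$ determines the limits of $\LL u_k$ and of the normal derivatives of $u_k$. On each face, the tangential derivatives of $u_k$ converge to those of the trace of $u$. So $\X$ is a subspace of $H^1(D)$, and each $u\in\X$ satisfies \eqref{green} with square integrable $f,g,\sigma$. Moreover,
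\begin{equation}\label{slices}
u(\cdot,z)\in V\quad\text{for almost every } z\in(0,h),\text{ and for } z=0,h.
\end{equation}
The embedding $\X\subset H^1(D)$ is compact, because $H^{1/2}(D)\subset L^2(D)$ is.

\begin{theorem}\label{elliptic}
There is a linear map $S$ from compatible triples to $\X$ such that $u=S(f,g,j)$ satisfies
$$ \LL u=f,\qquad \partial_\nu u=g,\qquad \int_{\partial\Omega\times\{z\}}\grad u\cdot\nu_s\,d\omega=j(z)\quad\text{for almost every } z, $$
and $\|u\|_\X\le C\left(\|f\|_{L^2}+\|g\|_{L^2}+\|j\|_{L^2}\right)$.
\end{theorem}

The proof is given at the end of this section.

\subsection{Two Uses of the Rellich Identity}

For a smooth vector field $X$ and a smooth function $u$ on $\overline D$, the product rule gives
$$ \dive\left(2(X\cdot\nabla u)\tilde\nabla u-(\tilde\nabla u\cdot\nabla u)X\right)=2(X\cdot\nabla u)\LL u+Q_X(\nabla u), $$
where
$$ Q_X(\nabla u)=2\sum_{i,k}(\partial_iX_k)(\tilde\nabla u)_i\,\partial_ku-(\dive X)\,\tilde\nabla u\cdot\nabla u-\lambda'X_3(\partial_zu)^2 $$
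is a quadratic form in $\nabla u$ with bounded coefficients. If $\nn$ is the outward normal to $\partial D$, then
\begin{multline}\label{rellich}
\int_{\partial D}\left(2(X\cdot\nabla u)(\tilde\nabla u\cdot\nn)-(\tilde\nabla u\cdot\nabla u)(X\cdot\nn)\right)\\
=\int_D\Big(2(X\cdot\nabla u)\LL u+Q_X(\nabla u)\Big).
\end{multline}
By density, \eqref{rellich} holds for $u\in H^2(D)$, and therefore for $u\in\X$.

\begin{lemma}[Boundary Estimate]\label{boundary}
For $u\in\X_0$,
$$ \|\nabla u\|_{L^2(\partial D)}\le C\left(\|\partial_zu\|_{L^2(\partial D)}+\|\nabla u\|_{L^2(D)}+\|\LL u\|_{L^2(D)}\right). $$
\end{lemma}

\begin{proof}
Let the horizontal part of $X$ be a smooth extension of $\nu_s$ to $\overline\Omega$, and let $X_3=1-2z/h$. Then $X\cdot\nn=1$ on $\Sigma$ and $X\cdot\nn=-1$ on $\Gamma$. On $\Sigma$ the vector $\grad u$ is parallel to $\nu_s$, since $u|_\Sigma$ depends only on $z$. The integrand on the left of \eqref{rellich} is therefore
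\begin{align*}
&|\grad u|^2+2X_3(\grad u\cdot\nu_s)\,\partial_zu-\lambda(\partial_zu)^2&&\text{on }\Sigma,\\
&|\grad u|^2+2\lambda(X\cdot\grad u)\,\partial_\nu u-\lambda(\partial_zu)^2&&\text{on }\Gamma.
\end{align*}
Both expressions are at least $\frac12|\grad u|^2-C(\partial_zu)^2$. The right side of \eqref{rellich} is at most $C\big(\|\nabla u\|_{L^2(D)}^2+\|\LL u\|_{L^2(D)}^2\big)$.
\end{proof}

\begin{lemma}[Weak Continuity]\label{continuity}
Let $u_k\rightharpoonup u$ weakly in $\X$, and let $\phi\in C_c^\infty(\Omega\times\R)$. Then
$$ \int_DJ(u_k,\phi)\,\LL u_k\to\int_DJ(u,\phi)\,\LL u,\qquad \int_\Gamma J(u_k,\phi)\,\partial_\nu u_k\to\int_\Gamma J(u,\phi)\,\partial_\nu u. $$
\end{lemma}

\begin{proof}
In $L^2(D)$ we have $\nabla u_k\to\nabla u$ strongly and $\LL u_k\rightharpoonup\LL u$ weakly, which gives the first limit. The field $X=-\lambda^{-1}\grad^\perp\phi$ is horizontal, vanishes on $\Sigma$, and satisfies $X\cdot\nabla v=\lambda^{-1}J(v,\phi)$. For this field and any $v\in\X$, \eqref{rellich} reads
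\begin{equation}\label{lidterm}
\int_\Gamma J(v,\phi)\,\partial_\nu v=\int_D\left(\lambda^{-1}J(v,\phi)\,\LL v+\tfrac12Q_X(\nabla v)\right).
\end{equation}
The same two convergences let us pass to the limit on the right with $v=u_k$.
\end{proof}

\subsection{Building a Solution}

We expand in eigenfunctions $e_n$ on one factor $O'$ of the cylinder, with coefficients in a space $W$ of functions on the other factor $O$. There are two ways to do so.
\begin{itemize}
\item[(a)] $O'=\Omega$, and the $e_n$ are the Dirichlet eigenfunctions of $-\lap$. We set $O=(0,h)$, $W=H^1(0,h)$, and $\ell=\lambda$.
\item[(b)] $O'=(0,h)$, and the $e_n$ are the nonconstant Neumann eigenfunctions of $-\partial_z(\lambda\partial_z)$. We set $O=\Omega$, $W=V$, and $\ell=1$.
\end{itemize}
We normalize the $e_n$ so that they form an orthonormal basis of $L^2(\Omega)$ in case (a), and of the functions of mean zero in $L^2(0,h)$ in case (b). Write the eigenvalues as $\kappa_n^2$, with $\kappa_n\ge\kappa_1>0$. In both cases, for $w\in H^2(O)$,
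\begin{equation}\label{separation}
\LL(e_nw)=e_n\left(\dive(\ell\nabla w)-\kappa_n^2w\right).
\end{equation}

We use two standard inequalities for $w\in W$:
\begin{align}
\|w\|_{L^2(\partial O)}^2&\le C\|w\|_{L^2(O)}\|w\|_{H^1(O)},\label{trace}\\
\|w\|_{H^2(O)}&\le C\left(\|\dive(\ell\nabla w)\|_{L^2(O)}+\|w\|_{H^1(O)}\right).\label{htwo}
\end{align}
The first is the divergence theorem for $w^2$ times a smooth extension of the normal. The second includes the assertion that $w\in H^2(O)$ when the right side is finite. It is immediate on an interval. On $\Omega$ it is the $H^2$ regularity of the Dirichlet Laplacian in a smooth domain \cite[Section 6.3]{evans}, applied to $w$ minus its boundary value. Orthogonality of the eigenfunctions and \eqref{htwo} on $O'$ give, for finite sums,
\begin{equation}\label{modes}
\Big\|\sum_nt_ne_n\Big\|_{H^i(O')}^2\le C\sum_n\kappa_n^{2i}t_n^2,\qquad i=0,1,2.
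\end{equation}

Given $F_n\in L^2(O)$ and $G_n\in L^2(\partial O)$, the Lax--Milgram theorem provides a unique $w_n\in W$ such that
\begin{equation}\label{coefficient}
\int_O\left(\ell\nabla w_n\cdot\nabla v+\kappa_n^2w_nv+F_nv\right)=\int_{\partial O}\ell\, G_nv\qquad\forall v\in W.
\end{equation}
Then $\dive(\ell\nabla w_n)=\kappa_n^2w_n+F_n$. By \eqref{htwo} and \eqref{separation}, $e_nw_n\in\X_0$ and $\LL(e_nw_n)=e_nF_n$. Integrating by parts in \eqref{coefficient}, we find
\begin{equation}\label{natural}
\partial_\nu w_n=G_n\ \text{ in case (a)},\qquad \int_{\partial\Omega}\grad w_n\cdot\nu_s=\int_{\partial\Omega}G_n\ \text{ in case (b)}.
\end{equation}

\begin{lemma}[Summing the Modes]\label{sum}
In either case, suppose that the numbers $d_n=\|F_n\|_{L^2(O)}+\|G_n\|_{L^2(\partial O)}$ are square summable. Then $\sum_ne_nw_n$ converges in $\X$, and $\|\sum_ne_nw_n\|_\X^2\le C\sum_nd_n^2$.
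\end{lemma}

\begin{proof}
Since $w_n$ is linear in $(F_n,G_n)$, it suffices to assume $d_n\le1$ and to show that every finite sum $u=\sum t_ne_nw_n$ satisfies $\|u\|_\X^2\le C\sum t_n^2$.

\emph{Step 1: One mode.} Let $E^2=\|\nabla w_n\|_{L^2}^2+\kappa_n^2\|w_n\|_{L^2}^2$. By \eqref{trace},
$$ \|w_n\|_{L^2(O)}+\|w_n\|_{L^2(\partial O)}\le C\kappa_n^{-1/2}E. $$
Taking $v=w_n$ in \eqref{coefficient} thus gives $E\le C\kappa_n^{-1/2}$. Together with \eqref{htwo}, this yields
\begin{equation}\label{onemode}
\|w_n\|_{H^i(O)}\le C\kappa_n^{i-3/2}\quad(i=0,1,2),\qquad \|w_n\|_{L^2(\partial O)}\le C\kappa_n^{-1}.
\end{equation}

\emph{Step 2: The interior.} By orthonormality, $\|\LL u\|_{L^2(D)}^2\le\sum t_n^2$. Consider a derivative of $u$ of order $i$ in $O'$ and order $k$ in $O$, with $i+k\le2$. Applying \eqref{modes} at each point of $O$ and then \eqref{onemode}, we bound its squared $L^2(D)$ norm by $C\sum\kappa_n^{2(i+k)-3}t_n^2$. Hence
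$$ \|u\|_{H^1(D)}^2\le C\sum\kappa_n^{-1}t_n^2,\qquad \|u\|_{H^2(D)}^2\le C\sum\kappa_nt_n^2. $$
So the linear map $(t_n)\mapsto\nabla u$ is bounded from $\ell^2$ with weight $\kappa_n^{-1}$ to $L^2(D)$, and from $\ell^2$ with weight $\kappa_n$ to $H^1(D)$. The real interpolation space $(\cdot,\cdot)_{1/2,2}$ between these weighted spaces is the unweighted $\ell^2$ \cite[Theorem 5.4.1]{bl}. Since $D$ is bounded and Lipschitz, $(L^2(D),H^1(D))_{1/2,2}=H^{1/2}(D)$ \cite[Chapter 3 and Appendix B]{mclean}. Therefore
$$ \|u\|_{L^2(D)}^2+\|\nabla u\|_{H^{1/2}(D)}^2\le C\sum t_n^2. $$

\emph{Step 3: The boundary.} By Lemma~\ref{boundary}, it remains to bound $\partial_zu$ in $L^2(\partial D)$. In case (a), $\partial_zu=0$ on $\Sigma$, and on $\Gamma$ we have $\partial_\nu u=\sum t_ne_nG_n$, whose squared norm is at most $\sum t_n^2$. In case (b), $\partial_zu=0$ on $\Gamma$, and \eqref{modes} and \eqref{onemode} give
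\[ \|\partial_zu\|_{L^2(\Sigma)}^2\le C\sum\kappa_n^2t_n^2\|w_n\|_{L^2(\partial\Omega)}^2\le C\sum t_n^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
Expand $f=\sum e_nF_n$ and $g=\sum e_nG_n$ in the basis (a). Lemma~\ref{sum} and \eqref{natural} give $u_1\in\X$ with
$$ \LL u_1=f,\qquad\partial_\nu u_1=g,\qquad\|u_1\|_\X\le C\left(\|f\|_{L^2}+\|g\|_{L^2}\right). $$
Its circulation $j_1(z)=\int_{\partial\Omega\times\{z\}}\grad u_1\cdot\nu_s\,d\omega$ satisfies $\|j_1\|_{L^2}\le C\|u_1\|_\X$. By \eqref{green} with $v=1$ and compatibility, $j-j_1$ has mean zero. We may therefore write $j-j_1=\sum\gamma_ne_n$ in the basis (b). Apply Lemma~\ref{sum} and \eqref{natural} again, with $F_n=0$ and $G_n=\gamma_n/|\partial\Omega|$. We get $u_2\in\X$ with $\LL u_2=0$, $\partial_\nu u_2=0$, circulation $j-j_1$, and $\|u_2\|_\X\le C\|j-j_1\|_{L^2}$. Set $S(f,g,j)=u_1+u_2$.
\end{proof}

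\section{Proof of Theorem~\ref{main}}\label{mainsection}

\subsection{Approximate Solutions}

Our unknown is the pair $q=(\LL\Psi,\partial_\nu\Psi)$. It lies in $\HH=L^2(D)\times L^2(\Gamma)$, whose inner product and norm we denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Set
$$ q_0=(f_0,g_0),\qquad a=(a_L,a_\nu),\qquad b=(\beta_0y,0),\qquad m=(1,-\lambda). $$
The triple $(q,j_0)$ is compatible exactly when $\langle q,m\rangle=\int_0^hj_0$, and the forces satisfy $\langle a,m\rangle=0$.

For $u\in\X$ and a pair $\varphi$ of smooth functions on $\overline D$, define $J(u,\varphi)\in\HH$ componentwise. If $v\in V$ and $\chi\in C^\infty(\overline\Omega)$, then $\int_\Omega J(v,\chi)=0$, as one sees by approximating $v$, minus its boundary value, by functions in $C_c^\infty(\Omega)$. Applying this on the slices \eqref{slices}, with $\chi$ a product, gives the first of the relations
\begin{equation}\label{skew}
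\langle\psi,J(u,\varphi)\rangle=-\langle\varphi,J(u,\psi)\rangle,\qquad \|J(u,\varphi)\|\le C\|u\|_\X\|\varphi\|_{C^1}
\end{equation}
for smooth pairs $\varphi,\psi$. The second is clear from the definition of $\|\cdot\|_\X$.

For $N\ge1$, let $\PP_N\subset\HH$ be the space of pairs of polynomials in $(x,y,z)$ of degree at most $N$, restricted to $D$ and $\Gamma$ respectively. The union of these spaces is dense in $\HH$. Each contains $b$, and also $m$, because $\lambda$ agrees on $\Gamma$ with an affine function of $z$. We look for $q_N(t)$ in the affine space
$$ \mathcal A_N=\Big\{q\in\PP_N:\ \langle q,m\rangle=\int_0^hj_0\Big\} $$
such that, with $\Psi_N=S(q_N,j_0)$,
\begin{equation}\label{galerkin}
\frac{d}{dt}\langle q_N,\varphi\rangle=\langle q_N+b,J(\Psi_N,\varphi)\rangle+\langle a,\varphi\rangle\qquad\forall\varphi\in\PP_N.
\end{equation}
We let $q_N(0)$ be the orthogonal projection of $q_0$ onto $\PP_N$, which lies in $\mathcal A_N$.

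\begin{lemma}[Uniform Bounds]\label{bounds}
This problem has a solution on $[0,\infty)$, and for $0\le t\le T$,
$$ \|q_N(t)\|+\|\Psi_N(t)\|_\X\le C\min\left\{M(T)+|\beta_0|,\ e^{C|\beta_0|T}M(T)\right\}. $$
\end{lemma}

\begin{proof}
The right side of \eqref{galerkin} vanishes for $\varphi=m$, so \eqref{galerkin} is an ordinary differential equation in $\mathcal A_N$. Its vector field is a quadratic polynomial in $q_N$ plus a locally integrable function of time. Picard iteration gives an absolutely continuous solution, which continues as long as it stays bounded.

Take $\varphi=q_N+b$. The nonlinear term vanishes by \eqref{skew}, so
$$ \|q_N(t)+b\|\le\|q_0\|+\|b\|+\int_0^t\|a\|. $$
Thus the solution is global. Since $\|b\|\le C|\beta_0|$ and $\|\Psi_N\|_\X\le C(\|q_N\|+\|j_0\|_{L^2})$, the first bound follows. Taking instead $\varphi=q_N$ and using \eqref{skew}, we find
\begin{align*}
\frac12\frac{d}{dt}\|q_N\|^2&=\langle q_N,a-J(\Psi_N,b)\rangle\\
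&\le\|q_N\|\Big(\|a\|+C|\beta_0|\big(\|q_N\|+\|j_0\|_{L^2}\big)\Big).
\end{align*}
Gr\"onwall's inequality gives the second bound.
\end{proof}

\subsection{Passing to the Limit}

Fix a pair of polynomials $\varphi$ and $T>0$. By \eqref{galerkin}, \eqref{skew}, and Lemma~\ref{bounds}, the functions $\langle q_N(t),\varphi\rangle$ are bounded and equicontinuous on $[0,T]$ for large $N$. The Arzel\`a--Ascoli theorem, a diagonal argument, and the density of polynomials give a subsequence and a weakly continuous $q:[0,\infty)\to\HH$ such that
$$ q_N(t)\rightharpoonup q(t)\quad\text{in }\HH\text{ for every } t\ge0. $$
In particular, $q(0)=q_0$ and $\langle q(t),m\rangle=\int_0^hj_0$. Define
$$ \Psi(t)=S(q(t),j_0). $$
Since $S$ is linear and bounded, $\Psi_N(t)\rightharpoonup\Psi(t)$ in $\X$ for every $t$. Likewise $\Psi$ is weakly continuous into $\X$, and hence continuous into $H^1(D)$. Theorem~\ref{elliptic} and \eqref{slices} give the initial conditions and parts (2), (3), and (4). Part (5) follows from Lemma~\ref{bounds} and the weak lower semicontinuity of norms.

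It remains to verify Definition~\ref{weak}. For a pair $\varphi$ of smooth functions of $(t,x,y,z)\in\R^4$, put
$$ R_N(\varphi)=\Big[\langle q_N+b,\varphi\rangle\Big]_{t=0}^{t=T}-\int_0^T\Big(\big\langle q_N+b,\partial_t\varphi+J(\Psi_N,\varphi)\big\rangle+\langle a,\varphi\rangle\Big)\,dt. $$
By \eqref{galerkin}, $R_N(\varphi)=0$ if $\varphi$ is a pair of polynomials in $(t,x,y,z)$ of degree at most $N$. By \eqref{skew} and Lemma~\ref{bounds}, the functionals $R_N$ are uniformly bounded for the norm of $C^1([0,T]\times\overline D)$. Smooth functions are limits of polynomials in this norm, so $R_N(\varphi)\to0$ for every smooth $\varphi$.

Now take $\varphi=(\phi,0)$ or $\varphi=(0,\phi)$, with $\phi\in C_c^\infty(\R\times\Omega\times\R)$. At each time, the quadratic term $\langle q_N,J(\Psi_N,\varphi)\rangle$ converges to $\langle q,J(\Psi,\varphi)\rangle$ by Lemma~\ref{continuity}. The other terms are affine in $q_N$ or $\Psi_N$ and converge as well. Lemma~\ref{bounds} allows dominated convergence in time, and $R_N(\varphi)\to0$ becomes the two identities of Definition~\ref{weak}. This proves Theorem~\ref{main}. \qed

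\section{The Role of $\beta_0$}\label{betasection}

We show that the right side of (5) cannot be replaced by a fixed multiple of $M(T)$ when $\beta_0\neq0$, whichever weak solution is chosen. The reason is the Sverdrup balance of oceanography \cite{pedlosky}: the time average of a small unforced flow has $\beta_0\partial_x\Psi\approx0$, and this conflicts with a nonzero circulation.

\begin{proposition}\label{sharp}
Let $\beta_0\ne0$ and $K>0$, and consider the compatible data
$$ f_0=\epsilon,\qquad g_0=0,\qquad j_0=\epsilon|\Omega|,\qquad a_L=0,\qquad a_\nu=0. $$
If $\epsilon>0$ is small enough, no $\Psi$ with properties (1)--(3) of Theorem~\ref{main} satisfies
$$ \|\LL\Psi(t)\|_{L^2(D)}+\|\partial_\nu\Psi(t)\|_{L^2(\Gamma)}+\|\nabla\Psi(t)\|_{L^2(D)}\le K\epsilon\qquad\text{for all } t\geq0. $$
\end{proposition}

\begin{proof}
Suppose that such solutions $\Psi_\epsilon$, with lateral values $c_\epsilon$, exist along a sequence $\epsilon\to0$. Choose $0\le\chi\in C_c^\infty(0,1)$ with integral one. The functions
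$$ u_\epsilon=\int_0^{1/\epsilon}\chi(\epsilon t)\left(\Psi_\epsilon-c_\epsilon\right)dt $$
are bounded in $L^2(0,h;H_0^1(\Omega))$. Test the interior equation with $\chi(\epsilon t)\phi$, where $\phi\in C_c^\infty(D)$. Since $\int\chi'=0$ and $\int_DyJ(\Psi_\epsilon,\phi)=-\int_D\phi\,\partial_x\Psi_\epsilon$, we get
$$ \beta_0\int_D\phi\,\partial_xu_\epsilon=\int_0^{1/\epsilon}\!\!\int_D\Big(\epsilon\chi'(\epsilon t)\phi+\chi(\epsilon t)J(\Psi_\epsilon,\phi)\Big)\LL\Psi_\epsilon=O(\epsilon). $$
So every weak limit point $u$ of $u_\epsilon$ has $\partial_xu=0$, and $u=0$ by Poincar\'e's inequality in the $x$ direction. Thus $\grad u_\epsilon\rightharpoonup0$ in $L^2(D)$.

Next apply \eqref{green} to $\Psi_\epsilon(t)$ with $v=v(x,y)\in1+H_0^1(\Omega)$. By (3), the integral over $\Sigma$ equals $\epsilon h|\Omega|$. Multiplying by $\chi(\epsilon t)$ and integrating in time gives
$$ h|\Omega|\le\int_D\grad u_\epsilon\cdot\grad v+CK\|v\|_{L^2(\Omega)}. $$
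In the limit, $h|\Omega|\le CK\|v\|_{L^2(\Omega)}$ for all $v\in1+H_0^1(\Omega)$. This contradicts the density of $H_0^1(\Omega)$ in $L^2(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem{bb} A. J. Bourgeois and J. T. Beale, Validity of the quasigeostrophic model for large-scale flow in the atmosphere and ocean, \emph{SIAM J. Math. Anal.} 25 (1994), 1023--1068.

\bibitem{brown} R. M. Brown, The mixed problem for Laplace's equation in a class of Lipschitz domains, \emph{Comm. Partial Differential Equations} 19 (1994), 1217--1233.

\bibitem{cn} P. Constantin and H. Q. Nguyen, Global weak solutions for SQG in bounded domains, \emph{Comm. Pure Appl. Math.} 71 (2018), 2323--2333.

\bibitem{dg} B. Desjardins and E. Grenier, Derivation of quasi-geostrophic potential vorticity equations, \emph{Adv. Differential Equations} 3 (1998), 715--752.

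\bibitem{evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{mclean} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{mcw} J. C. McWilliams, A note on a consistent quasigeostrophic model in a multiply connected domain, \emph{Dyn. Atmos. Oceans} 1 (1977), 427--441.

\bibitem{novack} M. D. Novack, On the weak solutions to the 3D inviscid quasi-geostrophic system, arXiv:1709.10495.

\bibitem{nv} M. D. Novack and A. F. Vasseur, The inviscid three dimensional quasi-geostrophic system on bounded domains, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 973--1010; arXiv:1806.00547.

\bibitem{nv2} M. D. Novack and A. F. Vasseur, Classical solutions for the 3D quasi-geostrophic system on a bounded domain, arXiv:1904.13050.

\bibitem{pedlosky} J. Pedlosky, \emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, 1987.

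\bibitem{pv} M. Puel and A. F. Vasseur, Global weak solutions to the inviscid 3D quasi-geostrophic equation, \emph{Comm. Math. Phys.} 339 (2015), 1063--1082.

\bibitem{rellich} F. Rellich, Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral, \emph{Math. Z.} 46 (1940), 635--636.

\bibitem{resnick} S. Resnick, \emph{Dynamical Problems in Non-linear Advective Partial Differential Equations}, Ph.D. thesis, University of Chicago, 1995.

\bibitem{ryg} C. B. Rocha, W. R. Young, and I. Grooms, On Galerkin approximations of the surface-active quasigeostrophic equations, arXiv:1504.03361.

\end{thebibliography}

\end{document}
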